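\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\phib}{\overline{\phi}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Hirzebruch's functional equation and one dimensional groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complex genera, with values in a field of any
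characteristic, that are multiplicative on bundles with fibre one fixed
projective space $\C P^{n-1}$, $n\geq 3$. They are the two-parameter Todd
genera, the elliptic genera of level $N$ dividing $n$, and their cuspidal
degenerations. Over $\C$ this solves Hirzebruch's functional equation for
every $n$. The proof builds an algebraic group from the Euler class, and shows
that the poles of its reciprocal form a subgroup of codimension one.

The classification extends to twisted projective spaces. In all cases the
formal group of the genus comes from a one dimensional algebraic group, so
that no finite height greater than two can occur.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

The familiar genera that behave well on projective bundles come from
algebraic groups of dimension one. The Todd genus and the signature come from
the multiplicative group, and they are multiplicative on every projective
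bundle. The elliptic genus of level $N$ comes from an elliptic curve, and it is
multiplicative on the projectivization of any vector bundle of rank divisible
by $N$.

The explanation is the same in both cases. A genus with values in $\C$ has
characteristic series $z\phi(z)$, where $\phi(z)=1/z+\cdots$. It is
multiplicative on projective bundles with fibre $\C P^{n-1}$ exactly when
$\phi$ satisfies {\em Hirzebruch's functional equation}
\begin{equation}\label{eq:classical}
\sum_{i=1}^n\ \prod_{j\neq i}\phi(z_j-z_i)=c
\end{equation}
for a constant $c$. In the examples $\phi$ is a meromorphic function on a
curve, and the left hand side is a sum of residues.

The problem is to decide whether there are other solutions. For $n=2$ there
are many, since the equation only says that the even part of $\phi$ is
constant. We show that for $n\geq 3$ there are none, and that this remains
true in positive characteristic. The genera in the following statement are
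defined in Section \ref{sec:examples}.

\begin{thm}\label{thm:intro}
Let $k$ be an algebraically closed field and let $n\geq 3$. A genus
$g:MU_*\lra k$ satisfies
$$g(\bP(V))=g(B)\,g(\C P^{n-1})$$
for all complex vector bundles $V$ of rank $n$ over closed stably complex
manifolds $B$ if and only if it is one of the following:
\begin{enumerate}
\item a Todd genus;
\item an elliptic genus of level $N$, where $N\geq 2$ divides $n$ and is
invertible in $k$;
\item a cuspidal genus of type $(n,m)$ with $0<m<n$.
\end{enumerate}
\end{thm}

\begin{remark}
For $k=\C$ this lists all formal solutions of \eqref{eq:classical}; no
convergence is assumed. The first family is
$\phi=(\alpha t-\beta)/(t-1)$ with $t=e^{(\alpha-\beta)z}$, together with its
limit $\phi=\alpha+1/z$. The second consists of the functions with simple
poles on a lattice $\Lambda$, and no other poles, which transform under
$\Lambda$ by a character of order $N$. The third is $\phi=at^{m/n}/(t-1)$ with
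$t=e^{az}$; these occur as values of the second family at cusps
\cite{Hirzebruch,HBJ}.
\end{remark}

That the listed genera are solutions over $\C$ goes back to Hirzebruch
\cite{Hirzebruch,HBJ}. The converse was proved for $n=3$ by Buchstaber and
Netay \cite{BN}, studied further by Buchstaber and Bunkova \cite{BB}, and
proved for $n\leq 6$ by Bunkova \cite{Bunkova}. Netay \cite{Netay} proved it
for all $n$ under the assumption that $\phi$ is a Baker--Akhiezer function.
As far as we know, the problem was open for every $n\geq 7$. There are also
characterizations which use many fibres at once, due to Ochanine
\cite{Ochanine}, H\"ohn \cite{Hoehn} and Musin \cite{Musin}.

Our method has a parallel in Greenlees's construction of rational
$S^1$-equivariant elliptic cohomology \cite{Greenlees}. There an Euler class is
a local equation for a subgroup of a one dimensional group, the cohomology
theory is assembled from functions with poles on such subgroups and their
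principal parts, and the group can be recovered from these functions. Here we
start with nothing but the Euler
class $1/\phi$. The translates of $\phi$ generate the field of meromorphic
functions on an algebraic group $G$, whose dimension is at first unknown.
The functional equation makes certain principal parts cancel, and this forces
the polar divisor of $\phi$ to be a subgroup. The quotient is the one
dimensional group we are looking for, and on it $\phi$ is determined by its
poles.

Two old ideas enter. That an addition theorem gives rise to an algebraic
group is due to Weierstrass and Painlev\'e \cite{Painleve}, and we use it in
the form given by Weil \cite{Weil}. Cancellation of poles between fixed points
is the mechanism of the proofs of rigidity in \cite{BT,Hirzebruch}, which we
run in the opposite direction.

The argument applies equally to the twisted projective bundles $\bP(V,W)$ of
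\cite{Hoehn}, which arise when one compares the two sides of a blow-up or a
flop (see Section \ref{sec:bundles}). Theorem \ref{thm:intro} is the case $q=0$ of
the following.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field, and fix $p\geq q\geq 0$ with
$p+q\geq 3$. The genera $g:MU_*\lra k$ that are multiplicative on all bundles
$\bP(V,W)$ with $V$ of rank $p$ and $W$ of rank $q$ are as follows.

\noindent
(i) If $p>q$, they are the Todd genera, the elliptic genera of level $N$ with
$N\geq 2$ dividing $p-q$ and invertible in $k$, and the cuspidal genera of
type $(p-q,m)$ with $-q<m<p$.

\noindent
(ii) If $p=q$, they are the Krichever genera and the twists of Todd genera.
\end{thm}

The case $p=q=2$ in characteristic 0 is known from the work of H\"ohn
\cite{Hoehn} and Totaro \cite{Totaro}. One consequence of the theorem is that
multiplicativity for a single fibre excludes every finite chromatic height
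greater than two (Corollary \ref{cor:height}).

There are three parts. Part 1 passes from bundles to the functional equation
and describes the genera that solve it. Part 2 constructs a one dimensional
group from an arbitrary solution. Part 3 identifies the solution on each kind
of group and draws some consequences.

\part{Genera and one dimensional groups.}

Part 1 sets up the equation over an arbitrary field and proves the easy half
of Theorem \ref{thm:main}.

\section{Projective bundles and the functional equation.}
\label{sec:bundles}

\begin{convention}
Throughout, $k$ is algebraically closed, $p\geq q\geq 0$ and $n=p+q\geq 3$.
In particular $p\geq 2$. Algebraic groups are smooth and commutative, and are
written additively, apart from $\Gm$.
\end{convention}

\subsection{The equation.}
A {\em genus} is a ring homomorphism $g:MU_*\lra k$. By Quillen's theorem
\cite{Quillen}, it is the same as a formal group law $F$ over $k$, that is, a
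one dimensional formal group with a coordinate. We record the coordinate
through its reciprocal $\phi$, which has a simple pole at the identity. Thus a
genus is an isomorphism class of pairs consisting of a formal group and such a
function $\phi$.

Sums and differences of formal variables are always taken in the formal group.
For a function $f$ we write $f^{\iota}(z)=f(-z)$, and we put
$$\phib=-\phi^{\iota},\qquad
\phi_j=\left\{\begin{array}{ll}\phi&\mbox{if } j\leq p\\
\phib&\mbox{if } j>p,\end{array}\right.
\qquad
\epsilon_j=\left\{\begin{array}{rl}1&\mbox{if } j\leq p\\
-1&\mbox{if } j>p.\end{array}\right.$$
The functions $\phi$ and $\phib$ have the same leading term. The equation to be
studied is
\begin{equation}\label{eq:H}
T_1+\cdots+T_n=c,\qquad\mbox{where }\ T_i=\prod_{j\neq i}\phi_j(z_j-z_i)
\end{equation}
and $c\in k$. It is an identity in the fraction field of
$k[[z_1,\ldots,z_n]]$.

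\subsection{Multiplicativity.}
Let $V$ and $W$ be complex vector bundles of ranks $p$ and $q$ over a closed
stably complex manifold $B$, and let $S$ be the tautological line bundle on
$\bP(V\oplus W)$. The tangent bundle of this manifold is stably
$TB\oplus\Hom(S,V)\oplus\Hom(S,W)$. Replacing the last summand by its
conjugate gives a new stably complex manifold $\bP(V,W)$. We say that $g$ is
{\em multiplicative of type $(p,q)$} if always
$$g(\bP(V,W))=g(B)\,g(\bP(\C^p,\C^q)).$$

\begin{lemma}\label{lem:mult}
A genus is multiplicative of type $(p,q)$ if and only if it satisfies
\eqref{eq:H}. In that case $c=(-1)^qg(\bP(\C^p,\C^q))$.
\end{lemma}

\begin{proof}
Since the bordism of $BU(1)^n$ maps onto that of $BU(p)\times BU(q)$, it is
enough to consider sums of line bundles. Let their Euler classes in $MU^*(B)$
be $z_1,\ldots,z_n$. Quillen's formula \cite{Quillen} says that the Gysin map
of $\bP(V\oplus W)\lra B$ takes a power series $f$ in the Euler class of $S$ to
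$$\sum_i f(z_i)\prod_{j\neq i}\phi(z_j-z_i).$$
Conjugating a line bundle summand of the stable tangent bundle, with Euler
class $x$, multiplies the fundamental class by the unit
$\phi^{\iota}(x)/\phi(x)=-\phib(x)/\phi(x)$, whose value at $0$ is $-1$. Hence
$\bP(V,W)\lra B$ represents $(-1)^q\sum_iT_i$, formed with the universal formal
group law. This is a power series. Let $\sum_Ic_Iz^I$ be the image of
$\sum_iT_i$ under $g$.

If $c_I=0$ for $I\neq 0$ then $g$ is multiplicative. Conversely, take
$B=\prod_j\C P^{m_j}$ with its hyperplane bundles. Then
$$(-1)^qg(\bP(V,W))-c_0\,g(B)=
\sum_{0\neq I\leq m}c_I\prod_jg(\C P^{m_j-I_j}),$$
and if the left side always vanishes then $c_m=0$ for all $m\neq 0$, by
induction on $m$.
\end{proof}

\section{The genera associated to one dimensional groups.}
\label{sec:examples}

We describe the solutions, beginning with a construction that covers all the
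elliptic ones.

\subsection{Functions with poles on a subgroup.}
\begin{defn}
A {\em polar datum} $(G,H,\chi,\phi)$ consists of a connected algebraic group
$G$, a closed subgroup $H$ of codimension one, a character $\chi:H\lra\Gm$, and
a rational function $\phi$ on $G$ whose polar divisor is $H$, with
multiplicity one, and which satisfies
$$\phi(z+\omega)=\chi(\omega)\phi(z)\qquad\mbox{for }\omega\in H.$$
We write $E=G/H$. A {\em section} is a homomorphism of formal groups
$\gamma:\hat{E}\lra\hat{G}$ lifting the identity of $\hat{E}$.
\end{defn}

The zero divisor of $\phi$ is a union of cosets of $H$ other than $H$, so it
misses the identity. Hence $\phi\circ\gamma$ has a simple pole, and
$(\hat{E},\phi\circ\gamma)$ is a genus.

Suppose $E$ is an elliptic curve. Pushing out along $\chi$ gives an extension
$G_{\chi}$ of $E$ by $\Gm$. The rational functions on $G$ that transform by
$\chi$ correspond to those on $G_\chi$ of weight one, and so to the rational
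sections of a line bundle $\cL$ on $E$. This bundle has degree $0$, and it is
trivial exactly when the extension splits \cite[VII.16]{Serre}. By the
Riemann--Roch theorem, $\cL$ has a section whose only pole is a simple pole at
the identity if and only if $\cL$ is non-trivial. The section is then unique
up to a scalar.

\begin{defn}
(i) A {\em Krichever genus} is the genus of a polar datum and a section, where
$G$ is a non-split extension of an elliptic curve by $H=\Gm$ and $\chi$ is the
identity.

(ii) An {\em elliptic genus of level $N$} is the genus of a polar datum in
which $G$ is an elliptic curve, $H$ is cyclic of order $N\geq 2$, with $N$
invertible in $k$, and $\chi$ is injective. Here there is a unique section.
\end{defn}

Over $\C$, the first is given by the Baker--Akhiezer function
$e^{\lambda z}\sigma(z+\alpha)/(\sigma(z)\sigma(\alpha))$ of \cite{Krichever}.

\subsection{The affine case.}
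Let $t$ be the standard coordinate on $\Gm$ and $u$ that on $\Ga$. A
{\em formal character} is a homomorphism from a formal group to
$\hat{\mathbb{G}}_m$.

\begin{defn}
(i) The {\em Todd genus} with parameters $\alpha,\beta\in k$ is given by
$\phi=(\alpha t-\beta)/(t-1)$ on $\hat{\mathbb{G}}_m$ if $\alpha\neq\beta$, and by
$\phi=\alpha+1/u$ on $\hat{\mathbb{G}}_a$ if $\alpha=\beta$. In both cases the
formal group law is the rational function $(x+y-(\alpha+\beta)xy)/(1-\alpha\beta xy)$.

(ii) A {\em cuspidal genus of type $(r,m)$} is given by $\phi=a\xi/(t-1)$ on
$\hat{\mathbb{G}}_m$, where $a\in k^{\times}$ and $\xi$ is a formal character with
$\xi^r=t^m$.

(iii) A {\em twist} of a genus is obtained by multiplying $\phi$ by a formal
character.
\end{defn}

The effect of a character on the equation is simple. If $\phi=\xi R$, and $R_j$
is formed from $R$ as $\phi_j$ is from $\phi$, then
\begin{equation}\label{eq:twist}
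T_i=\Xi\cdot S_i,\quad\mbox{where }\ \Xi=\prod_j\xi(z_j)^{\epsilon_j}
\ \mbox{ and }\ S_i=\xi(z_i)^{-(p-q)}\prod_{j\neq i}R_j(z_j-z_i).
\end{equation}
The factor $\Xi$ does not depend on $i$.

\begin{prop}\label{prop:easy}
The genera listed in Theorem \ref{thm:main} satisfy \eqref{eq:H}. For a Todd
genus the constant is the polynomial
$$c=(-\alpha\beta)^q\,\frac{\alpha^{p-q}-\beta^{p-q}}{\alpha-\beta},$$
and for the others it is zero.
\end{prop}

\begin{proof}
In the Krichever and level $N$ cases we have $\chi^{p-q}=1$. For general
$z_1,\ldots,z_n\in G$, the function $f(w)=\prod_j\phi_j(z_j-w)$ therefore
descends to the elliptic curve $E$. Its poles are simple and lie at the images
of the $z_i$. Let $h$ be a local parameter at the identity of $E$, viewed also
as a function on $G$. Then $h\phi$ and $h\phib$ have the same non-zero value at
$0\in G$. So if $\eta\neq 0$ is an invariant differential on $E$, the residue
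of $f\eta$ at the image of $z_i$ is $T_i$ times a non-zero constant
independent of $i$. The residue theorem gives $\sum_iT_i=0$.

Next let $\phi=\xi R$ on $\hat{\mathbb{G}}_m$, with $R=(\alpha t-\beta)/(t-1)$,
$\alpha\neq\beta$ and $\xi^{p-q}=t^m$. The differential
$$t^{-m}\prod_jR_j(t_j/t)\,\frac{dt}{t}$$
on $\bP^1$ has residue $-(\alpha-\beta)S_i$ at $t=t_i$, and any other poles
are at $0$ and $\infty$. For a Todd genus $\xi=1$ and $m=0$, and the residues at
these two points are $\alpha^p(-\beta)^q$ and $-\beta^p(-\alpha)^q$. This gives
the stated value of $c$. The resulting identity is polynomial in $\alpha$ and
$\beta$, so it also holds for $\alpha=\beta$. For a cuspidal genus $\alpha=0$,
and the condition $-q<m<p$ says that the differential is regular at $0$ and
$\infty$. Thus $c=0$.

Finally, if $p=q$ then Todd genera have $c=0$, and \eqref{eq:twist} shows that
the same holds for their twists.
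\end{proof}

\part{The construction.}

In Part 2 we fix a genus $(F,\phi)$ satisfying \eqref{eq:H} and prove the
following.

\begin{thm}\label{thm:datum}
The genus arises from a polar datum $(G,H,\chi,\phi)$ and a section.
Equation \eqref{eq:H} holds as an identity of rational functions on $G^n$.
Furthermore $\chi^{p-q}=1$, and $\chi=1$ if $c\neq 0$.
\end{thm}

\section{The field of meromorphic functions.}

For $f\in k((z))$, define $D_mf\in k((z))$ by
$$f(x+y)=\sum_{m\geq 0}(D_mf)(x)\,y^m\ \in\ k((x))[[y]].$$
Passing from $f$ to the right hand side is a ring homomorphism. By
associativity, $D_lD_m$ is a finite linear combination of the operators $D_s$.
Since inversion is an automorphism of $F$, the function $(D_mf)^{\iota}$ is a
linear combination of the $D_s(f^{\iota})$ with $s\leq m$. It follows that
$$\cK=k(D_m\phi,\ D_m\phi^{\iota}\ :\ m\geq 0)\subseteq k((z))$$
is stable under $\iota$ and under all the $D_m$.

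Write $M=\Frac\,k[[x,y]]$. For a subfield $L$ of $k((z))$ containing $k$, let
$L^{(2)}\subseteq M$ be the field generated by the $f(x)$ and $f(y)$ with
$f\in L$. Comparing coefficients of powers of $y$ shows that
$L\otimes_kL\lra M$ is injective, so $L^{(2)}=\Frac(L\otimes_kL)$. The
corresponding statement holds for any number of variables.

\begin{lemma}\label{lem:addition}
The functions $\phi(x+y)$ and $\phi^{\iota}(x+y)$ lie in $\cK^{(2)}$.
\end{lemma}

\begin{proof}
Put $z_1=-x$ and $z_2=y$ in \eqref{eq:H}. Since $\phi_1=\phi_2=\phi$, it becomes
$$\phi(x+y)A+\phi^{\iota}(x+y)B=C,$$
where
$$A=\prod_{j\geq 3}\phi_j(z_j+x),\qquad B=\prod_{j\geq 3}\phi_j(z_j-y),\qquad
C=c-\sum_{i\geq 3}T_i.$$
Expand in the iterated Laurent series field $M((z_3))\cdots((z_n))$. No
factor of $A$, of $B$ or of $T_i$ for $i\geq 3$ involves both $x$ and $y$. By
the stability of $\cK$, all of $A$, $B$ and $C$ have coefficients in
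$\cK^{(2)}$. We have
$$\phi(x+y)\,A/B+\phi^{\iota}(x+y)=C/B.$$

The series $A/B$ is not an element of $M$. Indeed, $n\geq 3$, and $A/B$ has a
pole along the prime $(z_3+x)$ of $k[[x,y,z_3,\ldots,z_n]]$, whereas a non-zero
element of $M$ is a unit there. So some monomial in $z_3,\ldots,z_n$ other than
$1$ has a non-zero coefficient in $A/B$. Comparing the coefficients of that
monomial gives $\phi(x+y)\in\cK^{(2)}$. The constant terms then give
$\phi^{\iota}(x+y)\in\cK^{(2)}$.
\end{proof}

\begin{cor}\label{cor:field}
The field $\cK$ is finitely generated over $k$, and $f(x+y)\in\cK^{(2)}$ for
every $f\in\cK$.
\end{cor}

\begin{proof}
Let $\psi$ be $\phi$ or $\phi^{\iota}$. By Lemma \ref{lem:addition} there is a
finitely generated subfield $L\subseteq\cK$ with $\psi(x+y)\in L^{(2)}$ for both
choices. Inside $k((x))((y))$ we have $L^{(2)}\subseteq L((y))$. Hence every
$D_m\psi$ lies in $L$, and $L=\cK$.

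Now write $\psi(x+y)$ as a rational expression in elements $f_i(x)$ and
$g_i(y)$ with $f_i,g_i\in\cK$, and replace $x$ by $x+w$. Since $\cK$ is stable
under the $D_m$, the result lies in $\cK^{(2)}((w))$. The coefficient of $w^m$
in $\psi(x+y+w)$ is $(D_m\psi)(x+y)$. This proves the second statement for a set
of generators of $\cK$, which suffices.
\end{proof}

\section{The algebraic group.}

We use Weil's theorem on birational group laws, in the following form
(\cite{Weil}; see also \cite[Chapter 5]{BLR}). Let $X$ be an irreducible
variety over $k$ with an associative rational map
$\mu:X\times X\dashrightarrow X$ such that $(\mathrm{pr}_1,\mu)$ and
$(\mu,\mathrm{pr}_2)$ are birational. Then $X$ is birational to a connected
algebraic group, in such a way that $\mu$ corresponds to the group law.

\begin{prop}\label{prop:group}
There are a connected algebraic group $G$ and a homomorphism of formal groups
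$\gamma:F\lra\hat{G}$ such that composition with $\gamma$ identifies $k(G)$ with
$\cK$. Regarding $\phi$ as a rational function on $G$, equation \eqref{eq:H}
holds on $G^n$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:field} we may choose a variety $X$ with function field
$\cK$, and $f\mapsto f(x+y)$ defines a dominant rational map
$\mu:X\times X\dashrightarrow X$. It is associative and commutative because $F$
is. The automorphism $(x,y)\mapsto(x,x+y)$ of $M$ preserves $\cK^{(2)}$. So does
its inverse $(x,y)\mapsto(x,y-x)$, since $\cK$ is stable under $\iota$. Thus
$(\mathrm{pr}_1,\mu)$ is birational, and by symmetry so is
$(\mu,\mathrm{pr}_2)$. Weil's theorem supplies a commutative group $G$ with
$k(G)=\cK$.

The inclusion $\cK\subseteq k((z))$ is a point $\gamma(z)\in G(k((z)))$, and by
construction $\gamma(x+y)=\gamma(x)+\gamma(y)$ in $G(M)$. In $G(k((x))((y)))$ we
may rewrite this as
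$$\gamma(y)=\gamma(x+y)-\gamma(x).$$
The right hand side is a point of $G(k((x))[[y]])$ which reduces to $0$ modulo
$y$. Hence for $f\in\cO_{G,0}$, the series $f(\gamma(y))$ lies in
$k((x))[[y]]\cap k((y))=k[[y]]$ and has constant term $f(0)$. So $\gamma$ is a
homomorphism $F\lra\hat{G}$.

Finally, $\cK^{\otimes n}$ embeds in $\Frac\,k[[z_1,\ldots,z_n]]$, so
$(\gamma(z_1),\ldots,\gamma(z_n))$ is a generic point of $G^n$. Equation
\eqref{eq:H} therefore holds on $G^n$.
\end{proof}

\section{Principal parts.}

It remains to show that the poles of $\phi$ form a subgroup. Let $H$ be the
group of all $\omega\in G(k)$ such that translation by $\omega$ multiplies
$\phi$ by a scalar $\chi(\omega)$. It is defined by the condition that
$\phi(z+\omega)\phi(z')=\phi(z)\phi(z'+\omega)$ identically in $z$ and $z'$, so it
is closed. We give it the reduced structure, and then $\chi$ is a character of
$H$. Translation by $\omega\in H$ multiplies $\phib$ by $\chi(\omega)^{-1}$, and $H$
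could equally have been defined using $\phib$.

\begin{lemma}\label{lem:poles}
Every component $Z$ of the polar divisor of $\phi$ is contained in $H$.
\end{lemma}

\begin{proof}
Consider the prime divisor $\tilde{Z}=\{z_2-z_1\in Z\}$ in $G^n$. If
$\{i,j\}\neq\{1,2\}$ and $i\neq j$, then $z_j-z_i$ maps $\tilde{Z}$ onto $G$, so
$\phi_j(z_j-z_i)$ is a unit at the generic point of $\tilde{Z}$. Thus $T_1$ has a
pole along $\tilde{Z}$, while $T_1+T_2=c-\sum_{i\geq 3}T_i$ does not. It
follows that $T_2/T_1$ restricts to $-1$ on $\tilde{Z}$.

In the coordinates $\omega=z_2-z_1$ and $w_j=z_j-z_1$, we have
$$\frac{T_2}{T_1}=\frac{\phi(-\omega)}{\phi(\omega)}
\prod_{j\geq 3}\frac{\phi_j(w_j-\omega)}{\phi_j(w_j)}.$$
The first factor depends only on $\omega$, and it is a unit along $Z$ because
the other factors are. So for $\omega$ in a dense open subset of $Z$, the
function $\phi_3(w_3-\omega)/\phi_3(w_3)$ is independent of $w_3$. This says that
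$\omega\in H$, and $H$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:datum}]
Since $\phi\circ\gamma$ has a pole, $\phi$ is not regular at $0$. As $G$ is
smooth, a component of the polar divisor passes through $0$. The divisor of
$\phi$ is non-zero and invariant under $H$, so $H\neq G$. By Lemma
\ref{lem:poles}, $H$ has codimension one and contains all the poles. Since $H$
permutes its own components transitively, the polar divisor is $mH$ for some
$m\geq 1$. The zero divisor is a union of other cosets of $H$, so it misses $0$.

Put $E=G/H$, and let $h$ be a local parameter at its identity. The quotient map
is smooth, so $h$ is a local equation for $H$, and $h^m\phi$ is a unit at $0$.
Since $\phi\circ\gamma$ has a simple pole, we conclude that $m=1$ and that
$h\circ\gamma$ vanishes to order one. Therefore $(G,H,\chi,\phi)$ is a polar
datum, the composite $F\lra\hat{G}\lra\hat{E}$ is an isomorphism, and $\gamma$ is
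a section inducing the given genus.

Now replace $z_1$ by $z_1+\omega$ in \eqref{eq:H}, with $\omega\in H$. This
multiplies $T_1$ by $\chi(\omega)^{1-(p-q)}$ and every other $T_i$ by
$\chi(\omega)$, so that
$$\left(\chi(\omega)^{1-(p-q)}-\chi(\omega)\right)T_1=(1-\chi(\omega))\,c.$$
Since $T_1$ is not constant, both sides vanish. This gives the two statements
about $\chi$.
\end{proof}

\part{The classification.}

The group $E$ is connected and one dimensional, so it is an elliptic curve,
$\Ga$ or $\Gm$. In Part 3 we show that in each case the genus is one of those
listed in Theorem \ref{thm:main}. Together with Lemma \ref{lem:mult} and
Proposition \ref{prop:easy}, this proves the theorem.

\section{The elliptic case.}

\begin{prop}
Suppose $E$ is an elliptic curve. If $p=q$, the genus is a Krichever genus. If
$p>q$, it is an elliptic genus of level $N$ for some $N$ dividing $p-q$.
\end{prop}

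\begin{proof}
As in Section \ref{sec:examples}, $\phi$ defines a function of weight one on
$G_{\chi}$, and hence a rational section of $\cL$ whose only pole is a simple
pole at the identity. So $\cL$ is non-trivial and $G_\chi$ is non-split. Composing
$\gamma$ with $G\lra G_{\chi}$ exhibits the genus as a Krichever genus. Note
also that $\chi\neq 1$.

If $p>q$ then $\chi^{p-q}=1$, so $\chi(H)$ is a finite subgroup of $k^{\times}$.
It is cyclic, of an order $N\geq 2$ which divides $p-q$ and is invertible in $k$.
The kernel $H'$ of $\chi$ is a union of components of $H$, and $\phi$ descends
to $G/H'$. This group is a connected \'etale cover of $E$ of degree $N$, so it
is an elliptic curve. The polar datum $(G/H',H/H',\chi,\phi)$ is one of level $N$.
\end{proof}

\section{The affine case.}

Suppose $E$ is $\Ga$ or $\Gm$. A commutative extension of either group by $\Gm$
splits, so $\chi$ extends to a character $\xi$ of $G$. Thus $\phi=\xi R$, where
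$R$ is a rational function on $E$ whose only pole in $E$ is a simple pole at
the identity. The character $\xi^{p-q}$ is trivial on $H$, so it descends to
$E$, and the functions $S_i$ of \eqref{eq:twist} are defined on $E^n$. Since $G$
is connected, a character of finite order is trivial.

What remains is to control $R$ at infinity. We use the term {\em growth} for
the order of the pole of a function at a point of $\bP^1$, a zero counting
negatively.

\subsection{The additive group.}
\begin{prop}
If $E=\Ga$, the genus is a Todd genus if $p>q$, and a twist of one if $p=q$.
\end{prop}

\begin{proof}
The group $\Ga$ has no non-trivial characters. Hence $\xi^{p-q}=1$, and $\xi=1$
if $p>q$. Moreover, if $\xi\neq 1$ then $\chi\neq 1$, and so $c=0$. In all cases
$\sum_iS_i$ is constant.

Write $R=P(u)/u$, where $P$ is a polynomial of degree $d$ with $P(0)\neq 0$.
As functions of $u_1$, the term $S_1$ has growth $(n-1)(d-1)$ at infinity, and
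each other $S_i$ has growth $d-1$. If $d\geq 2$, the pole of $S_1$ cannot
cancel, since $n\geq 3$. So $d\leq 1$, and after rescaling $u$ we have
$R=\alpha+1/u$.
\end{proof}

\subsection{The multiplicative group.}
We separate the cases $c=0$ and $c\neq 0$.

\begin{prop}
Suppose $E=\Gm$ and $c=0$. If $p>q$, the genus is a Todd genus or a cuspidal
genus of type $(p-q,m)$ with $-q<m<p$. If $p=q$, it is a twist of a Todd genus.
\end{prop}

\begin{proof}
Absorbing a power of $t$ into $\xi$, we may write $R=P(t)/(t-1)$, where $P$ is a
polynomial of degree $d$ with $P(0)P(1)\neq 0$. Let $\xi^{p-q}=t^m$. Then
$$S_i=t_i^{-m}\prod_{j\neq i}R_j(t_j/t_i)\qquad\mbox{and}\qquad\sum_iS_i=0.$$
The growths of the terms as functions of $t_1$ are as follows.
$$\begin{array}{c|cc}
 & t_1=\infty & t_1=0\\ \hline
S_1 & -m+q(d-1) & m+(p-1)(d-1)\\
S_i\ (i\geq 2) & d-1 & 0
\end{array}$$
The growth of $S_1$ cannot exceed that of all the other terms, so
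$$(q-1)(d-1)\leq m\leq -(p-1)(d-1).$$
It follows that $(n-2)(d-1)\leq 0$, and hence $d\leq 1$. Thus $R$ defines a Todd
genus, which settles the case $p=q$.

Suppose $p>q$. If $d=1$ the inequalities give $m=0$, so $\xi=1$ and the genus
is a Todd genus. If $d=0$ they give $-q<m<p$, and the genus is cuspidal.
\end{proof}

\begin{prop}
If $E=\Gm$ and $c\neq 0$, the genus is a Todd genus.
\end{prop}

\begin{proof}
Here $\chi=1$, so $\phi$ is itself a rational function of $t$. Let $a$ and $b$ be
its growths at $\infty$ and $0$. Replacing $t$ by $1/t$ if necessary, we may
assume $a\geq b$. It suffices to prove $a\leq 0$, for then $\phi$ has a single
simple pole on $\bP^1$, at $t=1$. Suppose that $a>0$.

At $t_1=0$, the growth of $T_1$ is $(p-1)a+qb$, and that of each other $T_i$ is
$b$. Equation \eqref{eq:H} gives
$$(p-1)a+qb\leq\max(b,0).$$
If $q=0$ the left side is at least $2a$, which is impossible. If $q\geq 1$ and
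$b\geq 0$ it is at least $a+b$, which is also impossible.

So $q\geq 1$ and $b<0$, which means that $\phi$ vanishes at $0$. Replace $t_j$ by
$st_j$ for all $j\leq p$. In each $T_i$, every factor is either independent of
$s$ or of the form $\pm\phi(st_j/t_l)$ with $j\leq p<l$, and at least one factor
is of the second kind. Setting $s=0$ gives $c=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Some consequences.}

\subsection{Height.}
For a prime $\ell$, let $v_h\in MU_*$ be the coefficient of $x^{\ell^h}$ in the
$\ell$-series of the universal formal group law.

\begin{cor}\label{cor:height}
Let $A$ be a commutative ring, and let $g:MU_*\lra A$ be a ring homomorphism
which is multiplicative of type $(p,q)$ for one pair with $p+q\geq 3$. Then for
every prime $\ell$ and every $h\geq 3$, the element $g(v_h)$ is nilpotent in
$A/(\ell,g(v_1),g(v_2))$. In particular, no choice of coordinate on a formal
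group of finite height at least $3$ gives a genus which is multiplicative of
type $(p,q)$.
\end{cor}

\begin{proof}
Take a prime ideal of $A$ containing $\ell$, $g(v_1)$ and $g(v_2)$, and let $k$ be
an algebraic closure of its residue field. The formal group over $k$ has height
at least $3$. By Theorem \ref{thm:datum} it is the formal group of an elliptic
curve, of $\Gm$ or of $\Ga$. The first two have height at most $2$, so it is
additive, and all the $g(v_h)$ lie in the prime ideal.
\end{proof}

\subsection{Oriented genera.}
Ochanine \cite{Ochanine} showed that an oriented genus is elliptic if it
vanishes on the projectivizations of all complex vector bundles of even rank.
Any one even rank greater than $2$ is enough.

\begin{cor}
Let $g:MSO_*\lra\C$ be a genus which is multiplicative on the
projectivizations of complex vector bundles of one rank $n\geq 3$. If $n$ is odd,
then $g$ is the signature, rescaled by $\lambda^j$ in dimension $4j$ for some
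$\lambda\in\C$. If $n$ is even, then $g$ is such a rescaling of the signature or
of the $\hat{A}$-genus, or an elliptic genus of level $2$.
\end{cor}

\begin{proof}
The genus is determined by $\phi$, which is odd, and we apply Theorem
\ref{thm:intro}. For a Todd genus $\phi+\phi^{\iota}=\alpha+\beta$, so
$\beta=-\alpha$, and this is a rescaled signature. For a genus of level $N$,
oddness gives $\chi=\chi^{-1}$, so $N=2$. For a cuspidal genus it gives $\xi^2=t$,
so $n=2m$, and this is a rescaled $\hat{A}$-genus.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} concerns genera with values in fields. It therefore
determines the radical of the ideal of $MU_*$ generated by the differences
$[\bP(V,W)]-[B][\bP(\C^p,\C^q)]$, but says nothing about nilpotent elements in
the quotient.
\end{remark}

\end{document}
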